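\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\tilde}{\widetilde}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\undx}{{\underline{x}}}
\newcommand{\undy}{{\underline{y}}}
\newcommand{\undw}{{\underline{w}}}
\newcommand{\sbim}{{\mathbb{S}Bim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
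\DeclareMathOperator{\cone}{cone}

\title{Singular Rouquier Complexes via a Short Exact Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Patimo's vanishing formula for singular Rouquier complexes, and of the fact that these complexes are $\Delta$-split. The proof starts from the definitions and includes the non-singular case, due to Libedinsky and Williamson. It rests on one short exact sequence, which takes the place of the theory of standard flags and of the Hom formula.
\end{abstract}

\section{Introduction}

Every Schubert cell in a partial flag variety $G/P$ gives rise to a standard and a costandard sheaf, and these two families are dual to each other in the derived category. Soergel bimodules \cite{Soe} and their singular version \cite{Wil} make it possible to state this duality for any Coxeter system $(W,S)$, with no variety at hand.

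Let $R$ be the symmetric algebra of a reflection faithful representation of $W$. Let $I\subseteq S$ generate a finite subgroup $W_I$, with ring of invariants $R^I$, and let $W^I$ be the set of minimal representatives of $W/W_I$. Rouquier \cite{Rou} attached to each $x\in W$ two complexes of $R$-bimodules, which correspond to the positive and the negative lift of $x$ to the braid group. For $x\in W^I$, Patimo \cite{Pat} restricts them to $(R,R^I)$-bimodules and discards the contractible summands. The results are the \emph{singular Rouquier complexes} $F_x^I$ and $E_x^I$. His main theorem computes the morphisms of all degrees between them in the homotopy category:
\begin{equation}\label{main}
\Hom^\bullet_\calK(F_x^I,E_y^I[m])\cong\begin{cases}R&\text{if }x=y\text{ and }m=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
Along with \eqref{main}, he shows that the complexes $F_x^I$ are $\Delta$-split and that the augmented complexes are orthogonal to all singular Soergel bimodules.

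For $I=\emptyset$, formula \eqref{main} was conjectured by Rouquier and proved by Libedinsky and Williamson \cite{LW}. They use Soergel's theory of $\Delta$- and $\nabla$-flags, including the hin-und-her lemma and the Hom formula. Later proofs of this case go through sheaves on moment graphs \cite{Mak}, or through the diagrammatic Hecke category and its light leaves bases \cite{ARV,Mal}. The proof for general $I$ in \cite{Pat} starts from \cite[Proposition 3.7]{LW} and adds three results of Williamson: a splitting lemma for extensions, the singular hin-und-her lemma and the singular Hom formula \cite[Lemmas 6.2.4 and 6.3.2, Theorem 7.4.1]{Wil}.

In this paper we prove all three of Patimo's statements without any of these tools. Beyond basic algebra, we only assume textbook facts on the Bruhat order. We also do not need the hypothesis, made in \cite{Pat}, that $R$ is free over $R^I$.

Write $\Gamma_JM$ for the part of a bimodule $M$ supported on $J\subseteq W$, and let $B_s=R\otimes_{R^s}R(1)$ for $s\in S$. If $J$ is a lower set for the Bruhat order and $M$ satisfies a freeness condition, we show that there is a natural exact sequence
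\begin{equation}\label{introseq}
0\to\Gamma_{J\cap sJ}M(1)\to\Gamma_J(B_s\otimes_RM)\to\Gamma_{J\cup sJ}M(-1)\to0.
\end{equation}
It simplifies the argument in two ways.
\begin{itemize}
\item The set $J$ need not be stable under $s$, so we never have to choose or reorder a filtration. The sequence shows at once that $B_s\otimes_RM$ inherits the freeness condition, and that tensoring with $B_s$ preserves the complexes which are exact on every lower set.
\item The singular case needs no separate treatment. The morphisms of $(R,R^I)$-bimodules from $R$ to $M$ are the elements of $\Gamma_{W_I}M$, and $W_I$ is just another lower set.
\end{itemize}

Several ingredients come from earlier work. The plan of deducing \eqref{main} from an exactness property of augmented complexes, established one simple reflection at a time, is that of \cite{LW}. Combining the exactness of translation functors with their self-adjointness is how Fiebig \cite{Fie} obtains projective objects. Localization at primes of height one is a standard device \cite{Soe,Fie}, and the sets $J\cap sJ$ and $J\cup sJ$ have counterparts in the wall crossing functors of Fiebig and Lanini \cite{FL}. Our description of supports follows Abe \cite{Abe}. What we add is the direct proof of \eqref{introseq} and the observation that it suffices. We do not revisit the applications to perversity and Hodge theory given in \cite{Pat}.

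\section{Bruhat Order}

We refer to \cite[Chapters 2 and 4]{BB} for background on Coxeter groups. Let $T\subseteq W$ be the set of reflections. The Bruhat order is generated by the relations $z<tz$, where $t\in T$ and $\ell(z)<\ell(tz)$. It is invariant under inversion, and the elements $\leq x$ are the products of the subwords of a reduced expression of $x$. Let $q:W\to W^I$ send $z$ to the minimal element of $zW_I$. Then $q$ preserves the order and $q(z)\leq z$.

For $s\in S$, $t\in T\setminus\{s\}$ and $z\in W$ we have
\begin{equation}\label{edge}
z<tz\iff sz<stz.
\end{equation}
Indeed, if $\beta$ is the positive root of $t$ in the geometric representation, then $s\beta$ is the positive root of $sts$. Both sides of \eqref{edge} say that the root $z^{-1}\beta=(sz)^{-1}s\beta$ is positive.

We call $J\subseteq W$ a \emph{lower set} if $y\leq z\in J$ implies $y\in J$, and an \emph{upper set} if $y\geq z\in J$ implies $y\in J$. For example, $W_I$ is a lower set.

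\begin{lemma}\label{bruhat}
Let $J$ be a lower (resp.\ upper) set and let $s\in S$.
\begin{enumerate}
\item[i)] The sets $J\cap sJ$ and $J\cup sJ$ are lower (resp.\ upper) sets.
\item[ii)] If $z\in J\setminus sJ$ and $tz\in sJ\setminus J$ for some $t\in T$, then $t=s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J$ be a lower set. By \eqref{edge}, both $J$ and $sJ$ are closed under passing from $z$ to $tz$ when $tz<z$ and $t\neq s$. The same then holds for $J\cap sJ$ and $J\cup sJ$, which are moreover stable under $s$. This gives i).

In ii) we have $z\in J$ and $tz\notin J$, so $z<tz$. We also have $stz\in J$ and $sz\notin J$, so $stz<sz$. By \eqref{edge} this forces $t=s$. For upper sets, reverse all inequalities.
\end{proof}

\section{Bimodules and Their Supports}

Let $\frh^*$ be a reflection faithful representation of $W$ over a field $\bbK$, as in \cite{Soe}. This means that $\operatorname{char}\bbK\neq2$, that $\frh^*$ is finite dimensional and faithful, and that $w-1$ has rank one exactly when $w\in T$. Let $R=\Sym(\frh^*)$, with $\frh^*$ in degree $2$, and let $Q$ be its field of fractions. For $s\in S$ choose $0\neq\alpha_s\in\frh^*$ with $s(\alpha_s)=-\alpha_s$, and put $\partial_s(f)=(f-s(f))/\alpha_s$. We have $R=R^s\oplus\alpha_sR^s$.

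Bimodules are graded, with $M(1)^i=M^{i+1}$, and we write $MN$ for $M\otimes_RN$. The restriction of an $R$-bimodule $M$ to an $(R,R^I)$-bimodule is written $M_I$, and $\Hom^\bullet$ stands for morphisms of $(R,R^I)$-bimodules of all degrees. For a word $\undw=(s_1,\ldots,s_k)$ let $BS(\undw)=B_{s_1}\cdots B_{s_k}$. The objects of $\sbim^I$ are the direct summands of finite sums of shifts of the $BS(\undw)_I$. The \emph{standard bimodule} $R_x$ is the left module $R$ with right action $m\cdot f=x(f)m$. We have $R_xR_y\cong R_{xy}$.

By a \emph{lattice} we mean an $R$-bimodule $M$ which embeds in a finite direct sum of shifts of standard bimodules. The homomorphisms $x^{-1}:R\to Q$ are pairwise distinct, so there is a decomposition into eigenspaces
\[M\subseteq M_Q:=M\otimes_RQ=\bigoplus_{x\in W}M_Q^x,\qquad M_Q^x=\{m\mid fm=m\,x^{-1}(f)\text{ for all }f\in R\}.\]
Let $\supp m$ be the set of $x$ for which $m$ has a non-zero component in $M_Q^x$, and let $\supp M$ be the finite set of $x$ with $M_Q^x\neq0$. Multiplication by a non-zero element of $R$ does not change $\supp m$. For $J\subseteq W$ put
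\[\Gamma_JM=\{m\in M\mid\supp m\subseteq J\}.\]
The functor $\Gamma_J$ is left exact, and $\Gamma_JM$ and $M/\Gamma_JM$ are again lattices.

Every element of $B_sM=R\otimes_{R^s}M(1)$ is uniquely of the form $1\otimes a+\alpha_s\otimes b$ with $a,b\in M$. Identify $R_sM$ with $M$, the left action being twisted by $s$. Then $f\otimes m\mapsto(fm,s(f)m)$ embeds $B_sM$ in $(M\oplus R_sM)(1)$. Hence $B_sM$ is a lattice, and
\begin{equation}\label{criterion}
1\otimes a+\alpha_s\otimes b\in\Gamma_J(B_sM)\iff a+\alpha_sb\in\Gamma_JM\ \text{ and }\ a-\alpha_sb\in\Gamma_{sJ}M.
\end{equation}
In particular, $BS(\undw)$ is a lattice supported on the products of the subwords of $\undw$.

Next we consider restriction. The fraction field of $R^I$ is $Q^{W_I}$, so by Galois theory two elements $x,y\in W$ agree on $R^I$ if and only if $q(x)=q(y)$. For a lattice $M$ this gives
\begin{equation}\label{unit}
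\Hom^\bullet(R_I,M_I)=\{m\in M\mid gm=mg\text{ for all }g\in R^I\}=\Gamma_{W_I}M.
\end{equation}
In $\Spec(R\otimes_\bbK R^I)$, every non-zero element of $R_{x,I}:=(R_x)_I$ has as its support the graph defined by $x:R^I\to R$. These graphs are irreducible of the same dimension, and we have just seen that they are parametrized by $q(x)\in W^I$. The support of $m\in M_I$ is thus the union of the graphs indexed by $q(\supp m)$. So the functor $\Gamma^I_C$ of \cite{Pat}, which takes the elements supported on the graphs indexed by $C\subseteq W^I$, is given by
\begin{equation}\label{singsupp}
\Gamma_C^I(M_I)=(\Gamma_{q^{-1}(C)}M)_I.
\end{equation}
Since morphisms do not enlarge supports, for two lattices $M$ and $N$ we also get
\begin{equation}\label{disjoint}
\Hom^\bullet(M_I,N_I)=0\qquad\text{if }q(\supp M)\cap q(\supp N)=\emptyset.
\end{equation}

Finally, we recall two standard consequences of the fact that $(f,g)\mapsto\partial_s(fg)$ is a perfect pairing on the $R^s$-module $R$. The first is that induction and coinduction from $R^s$ to $R$ agree up to a shift. Hence, for $(R,R^I)$-bimodules $M$ and $N$, there is a natural isomorphism
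\begin{equation}\label{adj}
\Hom^\bullet(B_sM,N)\cong\Hom^\bullet(M,B_sN),
\end{equation}
both sides being the space of $(R^s,R^I)$-linear maps $M\to N$, shifted by $(-1)$.

The second concerns the duality $\bbD M=\Hom^\bullet_{R-}(M,R)$ on bimodules which are free of finite rank as left modules. The form $\langle f\otimes g,f'\otimes g'\rangle=ff'\partial_s(gg')$ identifies $B_s$ with $\bbD B_s$, and multiplication identifies $R_x$ with $\bbD R_x$. The functor $\bbD$ commutes with restriction. It also commutes with tensor products, through the natural isomorphism $(\bbD M)(\bbD N)\to\bbD(MN)$ which sends $\phi\otimes\psi$ to the map $m\otimes n\mapsto\phi(m\psi(n))$. In particular, $\bbD$ preserves $\sbim^I$.

\section{The Short Exact Sequence}

\begin{definition}
A lattice $M$ is \emph{good} if $M/\Gamma_JM$ is a graded free right $R$-module whenever $J$ is a lower set or an upper set.
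\end{definition}

Standard bimodules are good, and so are shifts and finite direct sums of good lattices. The next lemma is the main step of the paper.

\begin{lemma}\label{split}
Let $M$ be good, let $J$ be a lower or an upper set, and let $s\in S$. Then
\[\alpha_s\,\Gamma_{J\cup sJ}M\subseteq\Gamma_JM+\Gamma_{sJ}M.\]
\end{lemma}
\begin{proof}
Put $U=J\setminus sJ$, so that $sU=sJ\setminus J$. The lattice $N=\Gamma_{J\cup sJ}M/\Gamma_{J\cap sJ}M$ is supported on $U\sqcup sU$. Let $\theta$ be the endomorphism of $N_Q$ which is left multiplication by $\alpha_s$ on $N_Q^x$ for $x\in U$, and zero on $N_Q^x$ for $x\in sU$. It suffices to prove that $\theta(N)\subseteq N$. Indeed, given $b\in\Gamma_{J\cup sJ}M$ with class $\bar b\in N$, we can then lift $\theta(\bar b)$ to some $u\in\Gamma_{J\cup sJ}M$. As $u$ has no components in $sU$ and $\alpha_sb-u$ has none in $U$, we get $u\in\Gamma_JM$ and $\alpha_sb-u\in\Gamma_{sJ}M$.

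The module $N$ is the kernel of $M/\Gamma_{J\cap sJ}M\to M/\Gamma_{J\cup sJ}M$, which by Lemma \ref{bruhat}~i) is a surjection of free right modules. So $N$ is a direct summand of a free right module. Since $R$ is factorial, it follows that $N$ is the intersection in $N_Q$ of the localizations $N_p=N\otimes_RR_{(p)}$, where $p$ runs over the irreducible elements of $R$. We fix $p$ and show that $\theta(N_p)\subseteq N_p$.

For $x,y\in\supp N$, write $x\sim y$ if $p$ divides $x^{-1}(f)-y^{-1}(f)$ for all $f\in R$. The ring $R\otimes_\bbK R_{(p)}$ acts on $N_Q$ and preserves $N_p$, and the element $f\otimes1-1\otimes x^{-1}(f)$ kills $N_Q^x$. If $x\not\sim y$, then for a suitable $f$ the elements attached to $x$ and to $y$ differ by a unit, so the annihilators of $N_Q^x$ and $N_Q^y$ are comaximal. By the Chinese remainder theorem,
\[N_p=\bigoplus_CN_p^C,\qquad\text{where }N_p^C=N_p\cap\bigoplus_{x\in C}N_Q^x\]
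and $C$ runs over the equivalence classes.

If $C\subseteq U$ or $C\subseteq sU$, then $\theta$ acts on $N_p^C$ as $\alpha_s$ or as $0$. Otherwise, take any $z\in C\cap U$ and $z'\in C\cap sU$. The operator $z^{-1}-z'^{-1}$ maps $\frh^*$ into $\frh^*\cap pR$, which has dimension at most one. By reflection faithfulness $z'z^{-1}\in T$, and Lemma \ref{bruhat}~ii) gives $z'=sz$. As $z$ and $z'$ were arbitrary, $C=\{z,sz\}$. Now right multiplication by $z^{-1}(\alpha_s)$ agrees with left multiplication by $\alpha_s$ on $N_Q^z$, and with left multiplication by $-\alpha_s$ on $N_Q^{sz}$. Hence, for $n\in N_p^C$,
\[\theta(n)=\tfrac12\big(\alpha_sn+n\,z^{-1}(\alpha_s)\big)\in N_p.\qedhere\]
\end{proof}

\begin{theorem}\label{sequence}
Let $M$ be good and let $s\in S$. For every lower or upper set $J$ there is an exact sequence of graded right $R$-modules, natural in $M$,
\[0\to\Gamma_{J\cap sJ}M(1)\to\Gamma_J(B_sM)\to\Gamma_{J\cup sJ}M(-1)\to0.\]
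Moreover, $B_sM$ is good.
\end{theorem}
\begin{proof}
We restrict the exact sequence
\begin{equation}\label{trivial}
0\to M(1)\to B_sM\to M(-1)\to0
\end{equation}
whose maps are $a\mapsto1\otimes a$ and $1\otimes a+\alpha_s\otimes b\mapsto b$. By \eqref{criterion}, the element $1\otimes a$ lies in $\Gamma_J(B_sM)$ if and only if $a\in\Gamma_{J\cap sJ}M$. Again by \eqref{criterion}, if $1\otimes a+\alpha_s\otimes b$ lies in $\Gamma_J(B_sM)$, then $2\alpha_sb$ is supported on $J\cup sJ$, and hence so is $b$.

For surjectivity, let $b\in\Gamma_{J\cup sJ}M$. By Lemma \ref{split} we can write $\alpha_sb=u+u'$ with $u\in\Gamma_JM$ and $u'\in\Gamma_{sJ}M$. For $a=u-u'$ we have $a+\alpha_sb=2u$ and $a-\alpha_sb=-2u'$, so $1\otimes a+\alpha_s\otimes b\in\Gamma_J(B_sM)$.

Dividing \eqref{trivial} by the sequence just obtained, we see that $B_sM/\Gamma_J(B_sM)$ is an extension of shifts of $M/\Gamma_{J\cup sJ}M$ and $M/\Gamma_{J\cap sJ}M$. Both are free by Lemma \ref{bruhat}~i), so $B_sM$ is good.
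\end{proof}

In particular, all the bimodules $BS(\undw)$ and $B_sR_x$ are good. Let $\varphi$ be a morphism between bounded complexes of good lattices. We call $\varphi$ a \emph{$\nabla$-equivalence} if $\Gamma_J\varphi$ is a quasi-isomorphism for every lower set $J$, and a \emph{$\Delta$-equivalence} if this holds for every upper set $J$.

\begin{cor}\label{stable}
If $\varphi$ is a $\nabla$-equivalence (resp.\ a $\Delta$-equivalence), then so is $B_s\otimes\varphi$.
\end{cor}
\begin{proof}
The maps $\Gamma_{J\cap sJ}\varphi$ and $\Gamma_{J\cup sJ}\varphi$ are quasi-isomorphisms by Lemma \ref{bruhat}~i). Apply the five lemma to the long exact sequences given by Theorem \ref{sequence}.
\end{proof}

\section{Singular Rouquier Complexes}

For $s\in S$ there are two exact sequences of bimodules, both split as sequences of right modules:
\begin{equation}\label{rankone}
0\to R(-1)\xrightarrow{d'_s}B_s\xrightarrow{\eps_s}R_s(1)\to0,\qquad
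0\to R_s(-1)\xrightarrow{\eta_s}B_s\xrightarrow{d_s}R(1)\to0.
\end{equation}
The maps are given by
\begin{align*}
d'_s(1)&=\tfrac12(1\otimes\alpha_s+\alpha_s\otimes1),&\eps_s(f\otimes g)&=fs(g),\\
\eta_s(1)&=\tfrac12(1\otimes\alpha_s-\alpha_s\otimes1),&d_s(f\otimes g)&=fg.
\end{align*}
Let $E_s=[R(-1)\xrightarrow{d'_s}B_s]$ and $F_s=[B_s\xrightarrow{d_s}R(1)]$, with $B_s$ in homological degree $0$. We regard $\eps_s:E_s\to R_s(1)$ and $\eta_s:R_s(-1)\to F_s$ as morphisms of complexes. Their tensor products along a reduced expression $\undx=(s_1,\ldots,s_k)$ of $x\in W$ are morphisms
\[\eps_\undx:E_\undx:=E_{s_1}\cdots E_{s_k}\to R_x(\ell(x)),\qquad\eta_\undx:R_x(-\ell(x))\to F_\undx:=F_{s_1}\cdots F_{s_k}.\]
From $\partial_s(\alpha_sg)=g+s(g)$ and $\alpha_s\partial_s(g)=g-s(g)$ we get $\langle d'_s(1),-\rangle=d_s$ and $\langle\eta_s(1),-\rangle=\eps_s$. Therefore $\bbD$ exchanges $E_\undx$ with $F_\undx$ and $\eps_\undx$ with $\eta_\undx$.

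Let $\calK$ be the bounded homotopy category of graded $(R,R^I)$-bimodules. For $x\in W^I$, the complexes $F_x^I$ and $E_x^I$ of \cite{Pat} differ from $(F_\undx)_I$ and $(E_\undx)_I$ only by contractible summands. All our statements about them take place in $\calK$, so we may take $F_x^I=(F_\undx)_I$ and $E_x^I=(E_\undx)_I$, for any choice of reduced expressions.

\begin{lemma}\label{resolution}
For every reduced expression $\undx$, the map $\eps_\undx$ is a $\nabla$-equivalence and the map $\eta_\undx$ is a $\Delta$-equivalence.
\end{lemma}
\begin{proof}
For a complex $C$, the complex $E_sC$ is the cone of $C(-1)\to B_sC$, and $F_sC$ is a shift of the cone of $B_sC\to C(1)$. Hence Corollary \ref{stable} remains true with $E_s$ or $F_s$ in place of $B_s$.

We argue by induction on the length, the empty word being trivial. Write $\undx=(s,\undy)$, so that $x=sy>y$. Then $\eps_\undx$ is the composite
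\[E_sE_\undy\to E_sR_y(\ell(y))\to R_x(\ell(x)),\]
and the first arrow is a $\nabla$-equivalence by induction. For the second, we must show that the exact sequence
\[0\to R_y(-1)\to B_sR_y\to R_x(1)\to0\]
obtained from \eqref{rankone} stays exact under $\Gamma_J$ for every lower set $J$. If $x\notin J$, then $\Gamma_JR_x=0$ and left exactness suffices. If $x\in J$, then also $y\in J$, and $\Gamma_J$ leaves the sequence unchanged.

In the same way, the claim for $\eta_\undx$ reduces to applying $\Gamma_J$, for an upper set $J$, to
\[0\to R_x(-1)\to B_sR_y\to R_y(1)\to0.\]
If $y\notin J$, left exactness suffices. If $y\in J$, then $x\in J$ and the sequence is unchanged.
\end{proof}

Taking $J=W$, we see that $\eps_\undx$ and $\eta_\undx$ are quasi-isomorphisms. So for $x\in W^I$ the complexes $\tilde E_x^I:=\cone(\eps_\undx)_I$ and $\tilde F_x^I:=\cone(\eta_\undx)_I$ are the \emph{augmented} complexes of \cite{Pat}.

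\subsection{The Support Filtration Splits}

For $y\in W^I$ let $\Gamma^I_{\geq y/>y}=\Gamma^I_{\geq y}/\Gamma^I_{>y}$ and $\Gamma^I_{\leq y/<y}=\Gamma^I_{\leq y}/\Gamma^I_{<y}$. We first recover the $\Delta$-splitting property and its dual. They are not needed for the vanishing formula.

\begin{cor}[{\cite[Lemma 4.2]{Pat}}]\label{deltasplit}
Let $x,y\in W^I$. If $y\neq x$, the complexes $\Gamma^I_{\geq y/>y}F_x^I$ and $\Gamma^I_{\leq y/<y}E_x^I$ are zero in $\calK$. If $y=x$, they are isomorphic in $\calK$ to $R_{x,I}(-\ell(x))$ and $R_{x,I}(\ell(x))$ respectively.
\end{cor}
\begin{proof}
Consider the upper sets $J=q^{-1}(\geq y)$ and $J'=q^{-1}(>y)$. By \eqref{singsupp}, Lemma \ref{resolution} and the five lemma, $\eta_\undx$ induces a quasi-isomorphism
\[\Gamma^I_{\geq y/>y}R_{x,I}(-\ell(x))\to\Gamma^I_{\geq y/>y}F_x^I,\]
whose source is the asserted answer. All terms are supported on $yW_I$, so $g\in R^I$ acts on the right as $y(g)$ acts on the left. It is therefore enough to show that this map is a homotopy equivalence of complexes of graded left $R$-modules, and this holds if all terms are projective.

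Let $B=BS(\undw)$. Exchanging the left and right actions reverses the word $\undw$ and inverts supports, and inversion preserves upper sets. Hence $B/\Gamma_JB$ and $B/\Gamma_{J'}B$ are also free as left modules, so $\Gamma_JB/\Gamma_{J'}B$ is projective, as required. For $E_x^I$, use $\eps_\undx$ and the lower sets $q^{-1}(\leq y)$ and $q^{-1}(<y)$.
\end{proof}

\subsection{The Vanishing Formula}

\begin{cor}[{\cite[Corollary 4.3]{Pat}}]\label{augmented}
Let $x\in W^I$ and let $H$ be a bounded complex in $\sbim^I$. Then
\[\Hom_\calK(H,\tilde E_x^I)=0=\Hom_\calK(\tilde F_x^I,H).\]
\end{cor}
\begin{proof}
Let $\undw=(s_1,\ldots,s_k)$ be any word. By \eqref{adj} and \eqref{unit} there is an isomorphism of complexes
\[\Hom^\bullet(BS(\undw)_I,\tilde E_x^I)\cong\Gamma_{W_I}\big(B_{s_k}\cdots B_{s_1}\cone(\eps_\undx)\big).\]
Since $W_I$ is a lower set, the right hand side is acyclic by Lemma \ref{resolution} and Corollary \ref{stable}. So the first equality holds when $H$ is any grading and homological shift of $BS(\undw)_I$. It passes to direct sums, direct summands and cones, hence to all $H$. The second equality follows by applying $\bbD$.
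\end{proof}

\begin{theorem}[{\cite[Lemma 4.4]{Pat}}]\label{vanishing}
Let $x,y\in W^I$ and $m\in\bbZ$. As graded left $R$-modules,
\[\Hom^\bullet_\calK(F_x^I,E_y^I[m])\cong\begin{cases}R&\text{if }x=y\text{ and }m=0,\\0&\text{otherwise.}\end{cases}\]
In particular, the space of morphisms of degree zero is $\bbK$ in the first case and $0$ in the second.
\end{theorem}
\begin{proof}
By Corollary \ref{augmented}, composition with $\eps_\undy$ is an isomorphism
\begin{equation}\label{reduce}
\Hom^\bullet_\calK(F_x^I,E_y^I[m])\cong\Hom^\bullet_\calK(F_x^I,R_{y,I}(\ell(y))[m]).
\end{equation}
The terms ${}^iF_\undx$ and ${}^{-i}E_\undx$, in homological degrees $i$ and $-i$, are sums of shifts of bimodules $BS(\undw)$, where $\undw$ is obtained from $\undx$ by deleting $i$ letters. So they are supported on $\{\leq x\}$, and on $\{<x\}$ if $i\neq0$. By \eqref{disjoint}, the space \eqref{reduce} vanishes unless $y\leq x$. The duality $\bbD$ identifies it with $\Hom^\bullet_\calK(F_y^I,E_x^I[m])$, so it also vanishes unless $x\leq y$.

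Now let $x=y$ and put $L=R_{x,I}(\ell(x))$. By \eqref{disjoint}, only the term ${}^0F_\undx=BS(\undx)$ contributes to the right hand side of \eqref{reduce}. We obtain $0$ for $m\neq0$ and $\Hom^\bullet(BS(\undx)_I,L)$ for $m=0$. By Lemma \ref{resolution} the sequence
\[{}^{-1}E_x^I\to BS(\undx)_I\to L\to0\]
is exact, and $\Hom^\bullet({}^{-1}E_x^I,L)=0$ by \eqref{disjoint}. Hence $\Hom^\bullet(BS(\undx)_I,L)\cong\End^\bullet(L)=R$.
\end{proof}

\end{document}
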